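\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\X{\mathbb{X}}
\def\T{\mathbb{T}}
\def\G{\mathbb{G}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}^{d-1}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\cS{\mathcal{S}}
\def\eps{\varepsilon}
\def\Per{\operatorname{Per}}
\def\vol{\operatorname{vol}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}

\begin{document}
\title{Wulff asymptotics for a supercritical contact process that dies out}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The total infection time $B$ of the contact process on $\Z^{d-1}$ is the volume of a random subset of $d$-dimensional space-time. For every $d\ge2$ and every supercritical infection rate, we find the logarithmic asymptotics of the probability that $B$ is large but finite, and the form that the epidemic then takes.
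\begin{itemize}
\item[(i)] With $\theta$ the survival probability, there is a convex body $W$ such that
\[
\lim_{b\to\infty} b^{-(d-1)/d}\log P(b\le B<\infty)=-K,
\qquad K=d\,|W|^{1/d}\,\theta^{-(d-1)/d}>0 .
\]
\item[(ii)] Conditioned on this event, the rescaled epidemic converges to $W$, up to translation. The body $W$ lies in the cone of propagation and shares its vertex.
\item[(iii)] For the process on $\Z$, the body is $W=\{(x,u):u\ge0,\ |x|\le-\Lambda(u)\}$, where $\Lambda$ is the scaled cumulant generating function for the retreat of the right edge.
\end{itemize}
The same results hold for oriented bond percolation, where we also treat clusters of exactly prescribed size. They extend to epidemics the description, due to Duffy and Meyn, of how a random walk sweeps a large area.
\end{abstract}

\section{Introduction}

Consider the contact process $\{\xi_t:t\ge0\}$ on $\Z^{d-1}$, $d\geq 2$, with $\xi_0=\{0\}$. Infected sites recover at rate $1$ and infect each neighbor at rate $\lambda$. Its lifetime and total infection time are
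\[
\tau:=\sup\{t:\xi_t\ne\emptyset\}\quad\text{and}\quad B:=\int_0^\tau \#\xi_t\,dt .
\]
In discrete time, $B$ becomes the size of the cluster of the origin in oriented percolation. Above the critical point $\theta:=P(\tau=\infty)$ is positive. A large finite value of $B$ then requires an epidemic that becomes established and is extinguished along its entire frontier.

A frontier enclosing volume $b$ has area of order $b^{(d-1)/d}$ at least. The natural question is therefore whether there is a constant $K\in(0,\infty)$ with
\begin{equation}\label{e:limit}
\lim_{b\to\infty} b^{-(d-1)/d}\log P(b\le B<\infty)=-K .
\end{equation}
For unoriented percolation the order of decay is due to Kesten and Zhang \cite{KZ}, and it is now known on every transitive graph \cite{DERST}. The constant and the limit shape were found by Alexander, Chayes and Chayes \cite{ACC} in the plane, and by Cerf \cite{Cerf00,Cerf06} in higher dimensions. In that setting connectivity is symmetric and the surface tension is a norm. Here a surface has to stop infection in one direction only, and for an open set of normals this costs nothing.

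Theorem~\ref{t:main} proves \eqref{e:limit} in all dimensions and throughout the supercritical phase, with
\begin{equation}\label{e:K}
K=d\,|W|^{1/d}\,\theta^{-(d-1)/d},
\end{equation}
for the convex body $W$ defined in \eqref{e:W}. It also shows that $W$ is the most likely shape of a large finite epidemic.

Our formula in one space dimension is modeled on the work of Duffy and Meyn \cite{DM} on busy periods. They showed that a random walk with negative drift sweeps a large area by following the graph of its scaled cumulant generating function (sCGF), and that the tail exponent is twice the square root of the area cut off by that graph. Both the shape and the cost are thus read from the convex dual of the local rate function. We work with the corresponding dual body throughout, and never need the local cost of a surface to be convex, continuous or positive. In one space dimension the correspondence is exact: Theorem~\ref{t:planar} shows that $W$ is bounded by two copies of the graph of an sCGF $\Lambda$, and that
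\begin{equation}\label{e:K2}
K=2\sqrt{-\frac2\theta\int_0^{u^*}\Lambda(u)\,du},
\qquad u^*=\sup\{u:\Lambda(u)\le0\}.
\end{equation}

Large deviations of the lifetime, the edge, the density and the growth of these processes are studied in \cite{Dur84,DS,GM}; see also \cite{HS}. The closest earlier work is Chapter~5 of Couronn\'e's thesis \cite{Cou}, which adapts Cerf's method to oriented percolation with $d\ge3$, introduces a surface tension and a Wulff crystal, and proves large deviation results of surface order. We have not been able to consult its text, and claim no priority where our discrete-time statements for $d\ge3$ overlap with it. To our knowledge, neither \eqref{e:limit} nor the limit shape was known for the contact process in any dimension, or for oriented percolation with $d=2$, and \eqref{e:K2} is new.

Several tools are borrowed. Block renormalization follows Pisztora \cite{Pis}. The covering of a boundary by nearly flat pieces, and the repair of each piece, follow Cerf \cite{Cerf06}. We also use Tim\'ar's argument for the connectivity of boundaries \cite{Tim}, concentration-compactness \cite{Lions}, and the concatenation of clusters from \cite{KS}. Sec.~\ref{s:conc} discusses the computation of $K$ and what remains open.

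\section{Geometric setup}

Both models are described by open paths in a space-time $\X=\Z^{d-1}\times\T\subset\R^d$. The last coordinate of $x$ is its time, $t(x)$.

For the \emph{contact process}, $\T=\R$. Each line $\{z\}\times\R$ carries a Poisson process of recovery marks of rate $1$, and each ordered pair of neighbors carries a Poisson process of arrows of rate $\lambda$. An open path runs forward in time, contains no recovery mark, and may jump along arrows. For \emph{oriented percolation}, $\T=\Z$. There is an edge from $(z,t)$ to $(z',t+1)$ whenever $\|z-z'\|_1\le1$, and edges are open independently with probability $p$.

Write $x\to y$ if an open path leads from $x$ to $y$. Let $\cC=\{x:0\to x\}$, with section $\xi_t$ at time $t$, and let $\bar\xi_t$ be the set of sites reached at time $t$ from $\Z^{d-1}\times\{0\}$. The \emph{cell} of $x\in\Z^d$ is $[x]=\X\cap(x+[0,1)^d)$. Let $\vol$ be the translation-invariant measure on $\X$ that gives each cell mass one, so that $B=\vol(\cC)$. We use $|\cdot|$ for Euclidean norm and Lebesgue measure, and $\#$ for cardinality. Positive constants $c,C$ may change from line to line.

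The two models share four elementary properties.
\begin{itemize}
\item[(P1)] The contents of the cells, including outgoing arrows or edges, are i.i.d. The law is invariant under translations of $\X$, reflections of space, and reversal of time and arrows. Events preserved by deleting arrows, closing edges and adding recovery marks are called decreasing. By Harris' inequality they are positively correlated.
\item[(P2)] No jump of a path is longer than $2$. Hence if $h\geq4$ and a $1$-Lipschitz function $g$ passes from at most $-h+2$ to at least $h-2$ along an open path, it does so along a subpath on which $|g|\le h$.
\item[(P3)] For the contact process, call $[x]$ \emph{sealed} if no arrow leaves $[x]\cup[x+e_d]$ and $[x+e_d]$ contains a recovery mark. For oriented percolation, require that all edges leaving $x$ be closed. This is a decreasing event, of probability $e^{-c_0}>0$ provided $p<1$. After visiting a point of a sealed cell, an open path stays within distance $2$ of that point.
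\item[(P4)] The probability that an open path starting in $\{0\}\times[0,1]$ has spatial displacement at least $r$ by time $t$ is at most $e^{C(t+1)-r}$. For the contact process, this holds because the expected number of chains of $k$ successive arrows from $0$ during $[0,t]$ is $(2(d-1)\lambda t)^k/k!$.
\end{itemize}

A point of $\X$ is \emph{$m$-live} if it is the first point of an open path whose other end is at distance at least $m$. It is \emph{$m$-fed} if it is the last point of such a path. These properties depend only on cells within distance $m+3$. They have the same probability $\theta_m$, which decreases to $\theta$. A point is $\infty$-live or $\infty$-fed if the property holds for all $m$. By (P4), the paths concerned then last arbitrarily long, almost surely.

Let $D$ be a $(d-1)$-dimensional polytope in a hyperplane with unit normal $\nu$, and let $h\ge4$. Write $s$ for the signed distance from the hyperplane in direction $\nu$. A \emph{crossing} of the prism $D+[-h,h]\nu$ is an open path inside it from $\{s\le-h+2\}$ to $\{s\ge h-2\}$. The prism is \emph{blocked} if it has no crossing. A \emph{tile} is a prism whose base is a cube, of side $r$ say. Define
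\[
\sigma_\eta(\nu):=\inf\bigl\{-r^{1-d}\log P(Q\text{ is blocked}):Q\text{ a tile with normal }\nu\text{ and }h\le\eta r\bigr\}.
\]
As $\eta\downarrow0$, $\sigma_\eta(\nu)$ increases to a limit $\sigma(\nu)\geq0$. This plays the part of the local rate function, and its dual body is
\begin{equation}\label{e:W}
W:=\{x\in\R^d:x\cdot\nu\le\sigma(\nu)\text{ for all unit vectors }\nu\}.
\end{equation}
The support function $\hat\sigma(\nu)=\sup_{x\in W}x\cdot\nu$ satisfies $0\le\hat\sigma\le\sigma$.

Limit shapes will be sets $E\subset\R^d$ of finite volume and finite perimeter $\Per(E)$, with reduced boundary $\partial^*E$ and outer normal $\nu_E$. From \cite{Maggi} we use local $L^1$ compactness, lower semicontinuity of the perimeter, the isoperimetric inequality and its relative version in boxes, and the bound $|E\triangle(E+y)|\le|y|\Per(E)$.

For a closed cube $Q$ with center $x$ and a distinguished axis $\nu$, let $Q^\pm$ be the half on which $\pm(y-x)\cdot\nu>0$. De Giorgi's theorem states that if $x\in\partial^*E$, $\nu=\nu_E(x)$ and the side $r$ tends to zero, then
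\begin{equation}\label{e:DG}
|(E\cap Q)\triangle Q^-|=o(r^d)\quad\text{and}\quad\cH(\partial^*E\cap Q)\sim r^{d-1}.
\end{equation}
Wulff's theorem \cite{FM,Maggi} states that if $W$ is compact with $|W|>0$, then
\begin{equation}\label{e:wulff}
\cI(E):=\int_{\partial^*E}\hat\sigma(\nu_E)\,d\cH\ \ge\ d\,|W|^{1/d}|E|^{(d-1)/d}.
\end{equation}
Equality with $|E|>0$ holds only if $E$ is a translate of a dilate of $W$, up to a null set. The theorem is usually stated with $0$ interior to $W$, but translating $W$ does not change $\cI$, because $\nu_E$ integrates to zero.

\section{Tail asymptotics}

One assumption is in force for the rest of the paper.

\begin{assumption}\label{a:super}
The model is supercritical: $\lambda>\lambda_c$ for the contact process, and $p_c<p<1$ for oriented percolation.
\end{assumption}

The following estimates are our only input on the supercritical phase. For the contact process they come from \cite{BG,DG,Dur91,GM}. For oriented percolation they are recorded in \cite[Sec.~2.1]{GGM}.

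\begin{theorem}[\cite{BG,DG,Dur91,GM,GGM}]\label{t:known}
There is a norm $\mu$ on $\R^{d-1}$ such that, for every $\eps>0$ and suitable $c,C$, the following hold.
\begin{itemize}
\item[(i)] $P(t\leq\tau<\infty)\le Ce^{-ct}$.
\item[(ii)] $P\bigl(\tau=\infty,\text{ and }z\in\bar\xi_{t'}\setminus\xi_{t'}\text{ for some }t'\ge t\text{ and some }z\text{ with }\mu(z)\le(1-\eps)t\bigr)\le Ce^{-ct}$.
\item[(iii)] Almost surely, $\xi_t\subset\{\mu\le(1+\eps)t\}$ for all large $t$.
\end{itemize}
\end{theorem}

The cone of propagation is $F:=\{(z,t):\mu(z)\le t\}$. We first put Theorem~\ref{t:known} in a local form.

\begin{lemma}\label{l:local}
We have $\theta_m-\theta\le Ce^{-cm}$. Moreover, for each compact $\cK$ in the interior of $F$ there is $a<\infty$ such that, for $x\in\Z^d$, the following event $G_m(x)$ has probability at least $1-Ce^{-cm}$:

whenever $x'\in[x]$ is $m$-fed and $y\in\X\cap(x-m\cK)$ is $m$-live, there is an open path from $y$ to $x'$ that stays within distance $am$ of $x$.
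\end{lemma}

\begin{proof}
If $0$ is $m$-live and $\tau<\infty$, then either $cm\le\tau<\infty$ or a path travels distance $m$ before time $cm$. For small $c$, Theorem~\ref{t:known}(i) and (P4) give the first claim.

Choose $\delta\in(0,1/2)$ such that the closed $\delta$-neighborhood $\cK'$ of $\cK$ is interior to $F$. Let $O$ be the ball about $x$ of radius $(2+\max_{y\in\cK}|y|)m$. A union bound over polynomially many cells shows that, with probability at least $1-Ce^{-cm}$, all of the following hold.
\begin{itemize}
\item[(a)] An open path starting in $O$ stays within $\delta m$ of its start during its first unit of time, and likewise in reversed time. This uses (P4).
\item[(b)] Every $(m/2)$-live point of $O\cap\Z^d$ is $\infty$-live, and every $(m/2)$-fed one is $\infty$-fed.
\item[(c)] Every $\infty$-live point of $(x-m\cK')\cap\Z^d$ is connected to every $\infty$-fed point of $[x]$. This uses Theorem~\ref{t:known}(ii).
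\item[(d)] Open paths from points of $O$ stay within $am$ of $x$ up to time $t(x)+1$. This uses (P4), with $a$ large.
\end{itemize}
Let $x'$ and $y$ be as in the statement. By (a), the path that makes $y$ live passes through an $(m/2)$-live lattice point $y'\in x-m\cK'$. Similarly, $x'$ is reached from an $(m/2)$-fed lattice point of $O$. By (b), $y'$ is $\infty$-live and $x'$ is $\infty$-fed. Then (c) gives $y\to y'\to x'$, and (d) confines the path.
\end{proof}

Note that $G_m(x)$ depends only on cells within distance $Cm$ of $x$. The next lemma collects all that we need to know about $\sigma$.

\begin{lemma}\label{l:sigma}
\begin{itemize}
\item[(i)] The function $\sigma$ is bounded, so $W$ is a compact convex set containing $0$.
\item[(ii)] If $\nu\cdot y<0$ for all $y\in F\setminus\{0\}$, then $\sigma(\nu)=0$. Consequently $W\subset F$.
\item[(iii)] Let $D$ be a $(d-1)$-dimensional polytope with normal $\nu$, and let $\eta>0$. For all sufficiently large $h$ and then all sufficiently large $m$,
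\[
P\bigl(mD+[-h,h]\nu\text{ is blocked}\bigr)\ge\exp\bigl(-(\sigma(\nu)+\eta)\,\cH(D)\,m^{d-1}\bigr).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) A tile is blocked if the at most $Cr^{d-1}$ cells meeting its bottom $\{s\le-h+2\}$ are sealed.

(ii) Let $Y$ be the supremum of $(y'-y)\cdot\nu$ over $y\in[0]$ and $y\to y'$. Up to time $1$, paths from $[0]$ stay in a bounded set. Applying Theorem~\ref{t:known}(iii) to the lattice points they reach at time $1$ shows that $Y<\infty$ almost surely. A tile is blocked if the translate of $\{Y<2h-4\}$ occurs at every cell meeting its bottom. Harris' inequality gives $\sigma(\nu)\le-C\log P(Y<2h-4)$, which tends to $0$ as $h\to\infty$. Every $x\notin F$ has $x\cdot\nu>0$ for some such $\nu$, so $W\subset F$.

(iii) For small $\eta'>0$, choose a tile $Q$ with normal $\nu$, side $r$ and half-height $h_0\le\eta'r$ that is blocked with probability at least $\exp(-(\sigma(\nu)+\eta')r^{d-1})$. Cover $mD$ by $(\cH(D)+o(1))(m/r)^{d-1}$ cubes of a grid of side $r$ in its hyperplane, aligned with $Q$. For each cube take a $\Z^d$-translate of $Q$ whose center is within $\sqrt d$ of the center of the cube, and require it to be blocked.

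Put $h=h_0+2(d+4)$. Seal every cell containing a point with $|s|\le h$ whose projection is within $d+4$ of the boundary of one of the cubes. There are at most $C\eta'r^{d-1}$ such cells per cube, with $C$ depending only on $d$. By Harris' inequality these requirements hold together with probability at least
\[
\exp\bigl(-(\sigma(\nu)+C\eta')(\cH(D)+o(1))m^{d-1}\bigr).
\]
Suppose that they hold and that the prism has a crossing. Stop the crossing when it first reaches $s\ge h_0+\sqrt d$. By (P3) the stopped path meets no sealed cell, so it projects into a single cube, at distance more than $d+4$ from the boundary. By (P2) it contains a crossing of the corresponding tile, a contradiction. Finally, (P2) shows that a blocked prism remains blocked when $h$ is increased.
\end{proof}

From now on we write $b=n^d$, with $n$ real, and $K$ is defined by \eqref{e:K}. For the lower bound we wall in an approximation of $W$. Because $W\subset F$, an epidemic started at the vertex is able to fill the enclosure.

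\begin{proposition}\label{p:lower}
$\liminf_{n\to\infty}n^{1-d}\log P(n^d\le B<\infty)\ge-K$.
\end{proposition}

\begin{proof}
We do not yet know that $|W|>0$, so we enlarge $W$ inside the cone. Let $\sigma^0$ be the support function of $F\cap\{t\le1\}$, and for $\eps\in(0,1)$ let $W_\eps$ be defined by \eqref{e:W} with $\sigma+\eps\sigma^0$ in place of $\sigma$. This convex body has nonempty interior and contains $0$. It lies in $F$, as in Lemma~\ref{l:sigma}(ii), and it decreases to $W$ as $\eps\downarrow0$.

Countably many half-spaces suffice to define $W_\eps$. Hence there are $\gamma>0$ and a polytope
\[
U=\bigcap_i\{x\cdot\nu_i\le a_i\},\qquad a_i=\sigma(\nu_i)+\eps\sigma^0(\nu_i)+\gamma,
\]
with $|U|\le(1+\eps)|W_\eps|$. Discard redundant constraints, so that the $\nu_i$ are the normals of the facets $U_i$. Then
\begin{equation}\label{e:facets}
\sum_i\sigma(\nu_i)\cH(U_i)\le\sum_ia_i\cH(U_i)=d|U|.
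\end{equation}
For large $m$ put $s_i(y)=y\cdot\nu_i-ma_i$ and $g=\max_is_i$. Note that $g\le-\gamma m$ on $mW_\eps$.

\emph{Confinement.} Fix $\eta>0$, and take $h$ large enough for Lemma~\ref{l:sigma}(iii) to apply to every facet. Require each prism $\Pi_i=mU_i+[-h,h]\nu_i$ to be blocked, and seal all cells meeting
\[
N=\{y:g(y)\le h,\text{ and }s_i(y),s_j(y)\ge-3h\text{ for some }i\ne j\}.
\]
For large $m$ only non-parallel facets contribute to $N$, so there are $O(m^{d-2})$ such cells. By \eqref{e:facets} and Harris' inequality, the resulting event has probability at least $\exp(-(d|U|+\eta\cH(\partial U)+o(1))m^{d-1})$.

On this event $\cC\subset\{g<h+3\}$. Otherwise, by (P2) and (P3), some open path avoiding $N$ passes from $g\le-h+2$ to $g\ge h-2$ within $\{|g|\le h\}$. Each point $y$ of this path has a unique index $i$ with $s_i(y)\ge-3h$. For that index, $g(y)=s_i(y)$ and $y-s_i(y)\nu_i\in mU_i$, so $y\in\Pi_i$. Points with different indices are at distance at least $2h$, so the index is constant along the path. The path therefore crosses $\Pi_i$, a contradiction.

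\emph{Filling.} Let $\cK_0$ be a compact convex set interior to $W_\eps$ with $|\cK_0|>(1-\eps)|W_\eps|$. Let $\cK$ be a compact neighborhood of $\cK_0$ interior to $F$, and take $a$ from Lemma~\ref{l:local}. Fix an integer $k>4a/\gamma$, and then a small $\delta>0$. With probability tending to one, the following hold:
\begin{itemize}
\item[(a)] $G_{m/k}(x)$ occurs for every $x\in mU\cap\Z^d$;
\item[(b)] every point of $mU$ is within $\delta m$ of a lattice point that is both $\infty$-fed and $\infty$-live;
\item[(c)] the $\infty$-fed points in the cells $[x]$, $x\in m\cK_0\cap\Z^d$, have total volume at least $(1-\eps)\theta|W_\eps|m^d$.
\end{itemize}
Here (a) follows from Lemma~\ref{l:local}. Properties (b) and (c) follow from the ergodic theorem, since the points in (b) have density $\theta^2$.

Suppose also that $0$ is $\infty$-live. Given $x\in m\cK_0\cap\Z^d$, put $x_0=0$ and $x_k=x$, and for $0<j<k$ choose $x_j$ as in (b) within $\delta m$ of $jx/k$. For $\delta$ small, $x_j\in mU$ and $x_j-x_{j-1}\in(m/k)\cK$. Applying (a) $k$ times connects $0$ to every $\infty$-fed point of $[x]$ by a path within $(a/k+\delta)m<\gamma m/2$ of $mW_\eps$.

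Thus, with probability at least $\theta/2$, open paths from $0$ inside $\{g\le-\gamma m/2\}$ reach a set of volume at least $(1-\eps)\theta|W_\eps|m^d$. For large $m$ this event and the confinement event depend on disjoint sets of cells. Choosing $m$ so that $n^d=(1-\eps)\theta|W_\eps|m^d$, and letting $\eta\downarrow0$, we obtain
\[
\liminf_{n\to\infty}n^{1-d}\log P(n^d\le B<\infty)\ge-\frac{d(1+\eps)|W_\eps|}{((1-\eps)\theta|W_\eps|)^{(d-1)/d}} .
\]
The right side tends to $-K$ as $\eps\downarrow0$.
\end{proof}

The upper bound begins by showing that a large finite cluster is essentially the set of fed points in a region of controlled perimeter. Put
\[
\ell=\lceil\log^3n\rceil,\qquad\beta=\lceil n^{1-1/(2d)}\rceil,\qquad\eps_n=(\log n)^{-1/2},
\]
and let $\Phi$ be the set of $\ell$-fed points. For an integer $L$, an \emph{$L$-box} is a set $Lz+[0,L)^d$ with $z\in\Z^d$. For a finite union $S$ of $\beta$-boxes, let $\cA_n(S)$ be the event that
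\begin{itemize}
\item[(A1)] at most $\eps_nn^d$ cells outside $S$ meet $\cC$;
\item[(A2)] at most $\eps_nn^d$ cells inside $S$ meet $\cC\triangle\Phi$;
\item[(A3)] in each $\beta$-box of $S$, the volume of $\Phi$ is within $\eps_n\beta^d$ of $\theta\beta^d$.
\end{itemize}

\begin{proposition}\label{p:structure}
\begin{itemize}
\item[(i)] For some $c>0$ and all large $n$, $P(n^d\le B<\infty)\le e^{-cn^{d-1}}$.
\item[(ii)] For each $\kappa>0$ there are $M<\infty$ and families $\cS_n$ of finite unions of $\beta$-boxes with $\log\#\cS_n=o(n^{d-1})$ and $\Per(S)\le Mn^{d-1}$ for $S\in\cS_n$, such that for large $n$,
\[
P\Bigl(\{n^d\le B<\infty\}\setminus\bigcup_{S\in\cS_n}\cA_n(S)\Bigr)\le e^{-\kappa n^{d-1}} .
\]
\end{itemize}
\end{proposition}

\begin{proof}
By Theorem~\ref{t:known}(i) and (P4), after discarding an event of probability $Ce^{-cn^d}$ we may suppose that $B\geq n^d$ and that $\cC$ lies within distance $Cn^d$ of the origin.

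\emph{Step 1: propagation.} Choose $v\in\Z^d$ such that the closed ball $\cK$ of radius $2d+2$ about $v$ is interior to $F$, and define $G_m(x)$ with this $\cK$. For $m\geq2$,
\begin{equation}\label{e:prop}
\begin{gathered}
\text{if }w\in\cC,\ |w|\ge m,\ |x-w-mv|\le2dm\text{ and }G_m(x)\text{ occurs,}\\
\text{then every $m$-fed point of $[x]$ belongs to $\cC$.}
\end{gathered}
\end{equation}
Indeed, on an open path from $0$ to $w$, let $y$ be the last point with $|y-w|\ge m$. Then $y\in\cC$, $y$ is $m$-live and $x-y\in m\cK$.

Let $V=\{v,v+e_1,\dots,v+e_d\}$, which generates the group $\Z^d$, and let $L$ be a large constant. Call $z\in\Z^d$ \emph{good} if, for each $u\in V$, the $L$-box with index $z+u$ contains an $L$-fed lattice point $x$ for which $G_L(x)$ occurs. Otherwise call $z$ \emph{bad}. The range of dependence of this field is bounded uniformly in $L$. By ergodicity and Lemma~\ref{l:local}, the probability $q_L$ that $z$ is bad tends to $0$ as $L\to\infty$.

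Let $A$ be the set of indices of $L$-boxes that meet $\cC$. By \eqref{e:prop},
\begin{equation}\label{e:closed}
z\in A,\quad z\text{ good},\quad\|z\|_\infty\ge2\qquad\Longrightarrow\qquad z+V\subset A .
\end{equation}

\emph{Step 2: boundaries are connected and often bad.} Let $k=\max_{u\in V}\|u\|_\infty$, and let $\G$ be the graph on $\Z^d$ joining distinct points at $\ell^\infty$-distance at most $k$. The set $A$ is finite and connected in $\G$. For a $\G$-component $H$ of $\Z^d\setminus A$, let $\Gamma_H$ be the set of points outside $H$ adjacent to $H$. Then $\Gamma_H\subset A$, and the complement of $H$ is connected.

The set $\Gamma_H$ is connected. To see this, suppose it splits into nonempty parts $\Gamma',\Gamma''$ with no edge between them. Since $H$ and its complement are connected, some cycle uses exactly one edge between $H$ and $\Gamma'$. Every triangle uses an even number of these edges. But triangles generate the cycle space of $\G$ modulo $2$: they reduce any edge to a nearest-neighbor path, and a unit square is the sum of two triangles. This is a contradiction.

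Next put $f(u)=\#\{z\notin H:z+u\in H\}$. Either $H$ or its complement is finite, so $2f(u)=\#(H\triangle(H-u))$. Hence $f$ is even and subadditive. As $V$ generates $\Z^d$,
\[
\#\Gamma_H\le\sum_{\|u\|_\infty\le k}f(u)\le C\max_{u\in V}f(u).
\]
If $u\in V$, $z\notin H$ and $z+u\in H$, then $z\in\Gamma_H$, and by \eqref{e:closed} either $z$ is bad or $\|z\|_\infty\le1$. So $\Gamma_H$ contains at least $c\#\Gamma_H-3^d$ bad points, with $c$ independent of $L$.

\emph{Step 3: a Peierls estimate.} Call $H$ \emph{large} if $\#\Gamma_H\ge\log^2n$, and \emph{small} otherwise. The infinite component is large for large $n$, because its boundary contains the points of $A$ that are extreme in each coordinate, and $B\ge n^d$. Every point of a small component lies between two points of $\Gamma_H$ on a coordinate line, and so is within $k\log^2n$ of $A$.

Let $\Gamma$ be the union of the $\Gamma_H$ over large $H$. A point belongs to at most $(2k+1)^d$ of these sets. Hence, for large $n$, at least $c\#\Gamma$ points of $\Gamma$ are bad, with $c$ independent of $L$.

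Every component of $\Gamma$ has at least $\log^2n$ points. If $\#\Gamma=j$, we can specify $\Gamma$ by choosing at most $j/\log^2n$ roots within distance $Cn^d$ of the origin, the sizes of the components, and a connected set at each root. There are at most $C^j$ possibilities. A given set of $j$ points contains $cj$ bad ones with probability at most $2^jq_L^{c'j}$. All these constants are independent of $L$, so we can fix $L$ such that, for large $n$,
\begin{equation}\label{e:peierls}
P(\#\Gamma=j)\le e^{-j}\quad\text{for all }j\ge1,
\end{equation}
the event being restricted as at the start of the proof.

Let $S_0$ be the union of the $L$-boxes indexed by $A$ and by the small components. Then $\cC\subset S_0$ and $\Per(S_0)\le2dL^{d-1}\#\Gamma$. For large $n$, every point of $S_0$ is within distance $\ell$ of $\cC$. Since $n^d\le B\le|S_0|$, the isoperimetric inequality gives $\#\Gamma\ge cn^{d-1}$. Part (i) now follows from \eqref{e:peierls}.

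\emph{Step 4: reduction of entropy.} By \eqref{e:peierls} we may suppose that $\#\Gamma\le(\kappa+1)n^{d-1}$. Let $S$ be the union of the $\beta$-boxes more than half of which lie in $S_0$. The relative isoperimetric inequality, in single boxes and in pairs of adjacent boxes, gives
\[
|S\triangle S_0|\le C\beta\Per(S_0)=O(\beta n^{d-1}),\qquad\Per(S)\le C\Per(S_0)\le Mn^{d-1}.
\]
In particular $|S|=O(n^d)$. The set $S$ is determined by its at most $M(n/\beta)^{d-1}$ boundary faces, which lie within $Cn^d$ of the origin. The family $\cS_n$ of all such sets has $\log\#\cS_n=O((n/\beta)^{d-1}\log n)=o(n^{d-1})$.

Call a $\beta$-box \emph{regular} if the volume of $\Phi$ in it is within $\eps_n^2\beta^d$ of $\theta\beta^d$, and $G_\ell(x)$ fails for at most $\eps_n^2\beta^d$ of its lattice points. Both quantities are sums over cells of $[0,1]$-valued variables with range of dependence $C\ell$. By Lemma~\ref{l:local}, their means per cell are within $Ce^{-c\ell}$ of $\theta$ and $0$ respectively. Split each sum into $O(\ell^d)$ sums of independent terms and apply Hoeffding's inequality. A box is then irregular with probability at most
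\[
C\ell^d\exp\bigl(-c\,\eps_n^4(\beta/\ell)^d\bigr)\le\exp(-n^{d-3/4}).
\]
We may therefore suppose that all $\beta$-boxes within $Cn^d$ of the origin are regular. This gives (A3).

Property (A1) holds because $\cC\subset S_0$ and $|S_0\setminus S|=o(\eps_nn^d)$. For (A2), note first that $\cC\setminus\Phi$ lies within distance $\ell$ of the origin. Now suppose $[x]\subset S$ meets $\Phi\setminus\cC$. If $x-\ell v\in S_0$, there is $w\in\cC$ within $\ell$ of $x-\ell v$. So by \eqref{e:prop} one of the following holds: $|x|\le C\ell$, or $G_\ell(x)$ fails, or $x-\ell v\notin S_0$. The numbers of such $x$ are at most
\[
C\ell^d,\qquad\eps_n^2|S|,\qquad|S\setminus S_0|+\ell|v|\Per(S_0),
\]
respectively. Each is $o(\eps_nn^d)$.
\end{proof}

The next lemma charges a cost to each nearly flat piece of the boundary of $S$.

\begin{lemma}\label{l:flat}
For each $\nu$ and $\eps>0$ there is $\delta=\delta(\nu,\eps)>0$ with the following property. Fix $r_0>0$, and let $n$ be sufficiently large. To each cube $Q$ with axis $\nu$ and side $r=r_0n$ one can associate an event $\cD(Q)$, depending only on cells that meet $Q$, such that
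\[
P(\cD(Q))\le\exp\bigl(-(\sigma(\nu)-\eps)r^{d-1}\bigr),
\]
and $\cA_n(S)\subset\cD(Q)$ whenever $|(S\cap Q)\triangle Q^-|\le\delta r^d$.
\end{lemma}

\begin{proof}
Let $Q'\subset Q$ be the concentric tile with side $r$ and half-height $h=\sqrt\delta\,r$. In each of the ranges $-h/2\le s<0$ and $0<s\le h/2$, fix between $h/20$ and $h$ closed layers of $Q'$ of thickness $2$, at mutual distance at least $2$.

Call a set $Z$ of cells \emph{admissible} if $\#Z\le80\sqrt\delta\,r^{d-1}$ and there are two of these layers whose union meets every cell of $Z$. Let $\cD_Z$ be the decreasing event that every crossing of $Q'$ visits a cell of $Z$, and let $\cD(Q)$ be the union of the $\cD_Z$ over admissible $Z$.

If $\cD_Z$ occurs and the cells of $Z$ are sealed, then $Q'$ is blocked, by (P3). Harris' inequality gives
\[
P(\cD_Z)\le e^{c_0\#Z}P(Q'\text{ is blocked})\le\exp\bigl((80c_0\sqrt\delta-\sigma_{\sqrt\delta}(\nu))r^{d-1}\bigr).
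\]
Each layer meets at most $Cr^{d-1}$ cells, so there are at most $r^2\exp(C\sqrt\delta\log(1/\delta)r^{d-1})$ admissible sets. The probability bound follows for small $\delta$.

Now suppose that $\cA_n(S)$ occurs and $|(S\cap Q)\triangle Q^-|\le\delta r^d$. By (A1) and (A2), for large $n$ at most $2\delta r^d$ cells meet $Q^+\cap\cC$, and at most $2\delta r^d$ cells meet $Q^-\cap(\Phi\setminus\cC)$. So there is a lower layer in which $\Phi\setminus\cC$ meets at most $40\sqrt\delta\,r^{d-1}$ cells, and an upper layer in which $\cC$ meets at most that many. Together these cells form an admissible set $Z$.

A crossing of $Q'$ visits the lower layer at distance at least $h/2-2\ge\ell$ from its start, hence at a point of $\Phi$. If that point is not in $\cC$, its cell is in $Z$. If it is in $\cC$, so is the rest of the path, which visits the upper layer in a cell of $Z$. Thus $\cD_Z$ occurs.
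\end{proof}

These local costs are added up along a deterministic sequence of regions. The regions need not stay in a compact set after rescaling, so they may split into several pieces.

\begin{proposition}\label{p:upper}
Let $S_n$ be finite unions of $\beta$-boxes with $\Per(S_n)\le Mn^{d-1}$, for a sequence $n\to\infty$, and put $E_n=S_n/n$. Along a subsequence, there are at most countably many sets $E^i$ of finite perimeter and vectors $z^i_n$ such that $E_n-z_n^i\to E^i$ locally in $L^1$,
\[
\sum_i|E^i|=\lim_n|E_n|,\qquad\text{and}\qquad\limsup_nn^{1-d}\log P(\cA_n(S_n))\le-\sum_i\cI(E^i).
\]
\end{proposition}

\begin{proof}
The volumes $|E_n|$ are bounded. Order the unit lattice cubes by decreasing volume of their intersection with $E_n$. Let $z_n^j$ be the corner of the $j$th cube and $m_n^j$ the volume it carries, so that $m_n^j\le C/j$. For large $J$, the relative isoperimetric inequality gives
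\[
\sum_{j>J}m_n^j\le(C/J)^{1/d}\sum_{j>J}(m_n^j)^{(d-1)/d}\le CMJ^{-1/d}.
\]
Pass to a subsequence along which $|E_n|$ converges, each $E_n-z_n^j$ converges locally in $L^1$, and each difference $z_n^i-z_n^j$ is eventually constant or tends to infinity. Keep one index from each class of indices at bounded distance, and call the limits $E^i$. The tail bound above gives $\sum_i|E^i|=\lim|E_n|$. Lower semicontinuity gives $\sum_i\Per(E^i)\le M$.

Fix $\eps>0$ and one of the sets $E=E^i$. Consider the closed cubes $Q$ with center $x\in\partial^*E$, axis $\nu=\nu_E(x)$ and side $r$ that satisfy
\begin{gather*}
|(E\cap Q)\triangle Q^-|<\delta(\nu,\eps)r^d,\qquad\cH(\partial^*E\cap Q)\ge r^{d-1}/2,\\
\int_{\partial^*E\cap Q}\hat\sigma(\nu_E)\,d\cH\le(\hat\sigma(\nu)+\eps)r^{d-1}.
\end{gather*}
By \eqref{e:DG} and Lebesgue's differentiation theorem, for $\cH$-almost every $x$ all sufficiently small cubes qualify. Any disjoint family of them has $\sum r^{d-1}\le2\Per(E)$. Vitali's covering theorem for Hausdorff measures \cite[Theorem~1.10]{Fal} therefore provides a countable disjoint family covering almost all of $\partial^*E$.

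Do this for $i\le J$, and retain finitely many of the cubes, with axes $\nu_j$ and sides $r_j$. Since $\sigma\ge\hat\sigma$, we can arrange that
\[
\sum_j(\sigma(\nu_j)-\eps)r_j^{d-1}\ge\sum_{i\le J}\cI(E^i)-(4M+1)\eps .
\]
Replace each retained cube $Q$ belonging to $E^i$ by $n(Q+z_n^i)$. For large $n$ these cubes are far apart, and each satisfies the closeness condition of Lemma~\ref{l:flat} with $S=S_n$. So $\cA_n(S_n)$ is contained in the intersection of the corresponding events $\cD(\cdot)$, which are independent. Multiply their probabilities, and let $n\to\infty$, $\eps\downarrow0$ and $J\to\infty$ in turn.
\end{proof}

We can now prove the main result. To measure the shape of a finite cluster, let $Y$ be a point of $\cC$ chosen uniformly with respect to $\vol$. Let $\Delta_b$ be the infimum over $z\in\R^d$ of the Prokhorov distance between the uniform law on $W$ and the law, given $\cC$, of $(\theta|W|/b)^{1/d}(Y-z)$.

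\begin{theorem}\label{t:main}
Under Assumption~\ref{a:super}, for both models and every $d\ge2$,
\[
\lim_{b\to\infty}b^{-(d-1)/d}\log P(b\le B<\infty)=-K,
\]
where $K$ is given by \eqref{e:K}. Moreover:
\begin{itemize}
\item[(i)] $W$ is a compact convex set of positive volume with $0\in W\subset F$. In particular, $0<K<\infty$.
\item[(ii)] For every $\eps>0$,
\[
\limsup_{b\to\infty}b^{-(d-1)/d}\log P(b\le B<\infty,\ \Delta_b>\eps)<-K .
\]
Hence $\Delta_b\to0$ in probability, conditionally on $\{b\le B<\infty\}$.
\end{itemize}
\end{theorem}

\begin{proof}
Propositions~\ref{p:lower} and \ref{p:structure}(i) together force $K>0$. With Lemma~\ref{l:sigma}, this proves (i).

Let $\Omega_n\subset\{n^d\le B<\infty\}$ be events such that $P(\Omega_n)\ge\exp(-(\kappa+o(1))n^{d-1})$ along a sequence $n\to\infty$, for some finite $\kappa\geq0$. Apply Proposition~\ref{p:structure}(ii) with $\kappa+1$. Since $\log\#\cS_n=o(n^{d-1})$, there are deterministic sets $S_n\in\cS_n$ with
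\[
P(\Omega_n\cap\cA_n(S_n))\ge\exp\bigl(-(\kappa+o(1))n^{d-1}\bigr).
\]
On $\cA_n(S_n)$ we have $B=\theta|S_n|+o(n^d)$. The event above is nonempty, so $\liminf|E_n|\ge1/\theta$, where $E_n=S_n/n$. Proposition~\ref{p:upper}, \eqref{e:wulff} and concavity now give
\begin{equation}\label{e:chain}
\kappa\ge\sum_i\cI(E^i)\ge d|W|^{1/d}\sum_i|E^i|^{(d-1)/d}\ge d|W|^{1/d}\Bigl(\sum_i|E^i|\Bigr)^{(d-1)/d}\ge K .
\end{equation}
Taking $\Omega_n=\{n^d\le B<\infty\}$ gives the upper bound that matches Proposition~\ref{p:lower}.

If (ii) fails, we may take $\Omega_n=\{n^d\le B<\infty,\ \Delta_{n^d}>\eps\}$ and $\kappa=K$. Then equality holds throughout \eqref{e:chain}. By strict concavity, exactly one $E^i$ has positive volume, and that volume is $1/\theta$. By the equality case of \eqref{e:wulff}, this set is a translate of $\rho W$, where $\rho=(\theta|W|)^{-1/d}$.

Since also $|E_n|\to1/\theta$, local convergence improves to $|(E_n-z_n)\triangle\rho W|\to0$ for suitable $z_n$. On $\cA_n(S_n)$, the set $\cC$ differs from $\Phi\cap S_n$ by volume $o(n^d)$. Also $\Phi$ has density $\theta+o(1)$ in each $\beta$-box of $S_n$, and $\beta=o(n)$. Therefore $\Delta_{n^d}\to0$ uniformly on $\cA_n(S_n)$. This makes $\Omega_n\cap\cA_n(S_n)$ empty for large $n$, a contradiction.
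\end{proof}

\section{Examples}

We take Theorem~\ref{t:main} further in two cases. In one space dimension, $W$ is identified through an sCGF. For oriented percolation, the tail asymptotics are refined to individual cluster sizes.

\subsection{One space dimension}

Let $d=2$. Start either model from the half-line $\{z\le0\}$, and let $R_T$ be the rightmost infected site at the integer time $T$. It is almost surely finite. Infecting every site to the left of $R_T$ at time $T$ shows that $R_{T+T'}$ is at most $R_T$ plus an independent copy of $R_{T'}$. By Fekete's lemma, for $u\ge0$,
\begin{equation}\label{e:Lambda}
\Lambda(u):=\lim_{T\to\infty}\frac1T\log E\,e^{-uR_T}=\sup_{T\ge1}\frac1T\log E\,e^{-uR_T}\in(-\infty,\infty].
\end{equation}
This function is convex and lower semicontinuous, with $\Lambda(0)=0$.

\begin{theorem}\label{t:planar}
If $d=2$, then $W=\{(x,u):u\ge0,\ |x|\le-\Lambda(u)\}$, and $K$ is given by \eqref{e:K2}.
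\end{theorem}

\begin{proof}
Write $W'$ for the closed set on the right. Both $W$ and $W'$ are symmetric under $x\mapsto-x$. Once $W=W'$ is known, $|W|=-2\int_0^{u^*}\Lambda$, and \eqref{e:K2} follows from \eqref{e:K}.

\emph{The inclusion $W\subset W'$.} Fix integers $j$ and $T\ge1$, and put $\nu=(T,-j)/|(j,T)|$. We claim that
\begin{equation}\label{e:edge}
P(R_T\le j)\le\exp\bigl(-\sigma(\nu)|(j,T)|\bigr).
\end{equation}
Take a tile $Q$ centered at $0$ with normal $\nu$, side $r$ and large half-height $h$. Its time span meets $r/|(j,T)|+O(h)$ of the intervals $[kT,(k+1)T]$. For each of them, require that all open paths from $\{(z,kT):z\le kj\}$ to time $(k+1)T$ end at sites $z\le(k+1)j$. This event has probability $P(R_T\le j)$. For each of the $O(hr)$ cells meeting $Q$, require also that no open path starting there travels distance $h/4$ within time $T$. By (P4), this event has probability at least $1-Ce^{-h/4}$. All these events are decreasing.

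Suppose they all occur. A crossing of $Q$ would reach a time in $T\Z$ while $s<0$. It would then have $s\le0$ at all later times in $T\Z$, and so $s\le h/4$ throughout. This is impossible, so $Q$ is blocked. Apply Harris' inequality and let $r\to\infty$ and then $h\to\infty$ to obtain \eqref{e:edge}.

Now let $(x,u)$ be the center of a disc of radius $\gamma>0$ contained in $W$. Then $u\ge0$, and $\sigma(\nu)|(j,T)|\ge xT-uj+\gamma|j|$. Summing \eqref{e:edge} over $j$ gives
\[
E\,e^{-uR_T}\le e^{-xT}\sum_je^{-\gamma|j|}.
\]
Hence $\Lambda(u)\le-x$, and by symmetry $\Lambda(u)\le x$. As $W$ is the closure of its interior, $W\subset W'$.

\emph{The inclusion $W'\subset W$.} Let $(x,u)\in W'$. By \eqref{e:Lambda} and Markov's inequality,
\begin{equation}\label{e:chernoff}
P(R_T\le j)\le e^{uj-xT}\quad\text{for all }j\text{ and }T\ge1.
\end{equation}
We must show that $x\nu_1+u\nu_2\le\sigma(\nu)$. By symmetry assume $\nu_1\ge0$. The case $\nu=-e_2$ is trivial. For any other such $\nu$, and any tile $Q$ with normal $\nu$ and $h/r$ small, we will find integers $j$ and $T\ge1$ with
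\begin{equation}\label{e:compare}
(j,T)=r(-\nu_2,\nu_1)+O(h)\quad\text{and}\quad P(Q\text{ is blocked})\le e^{O(h)}P(R_T\le j).
\end{equation}
The implied constants depend only on $\nu$ and the model. With \eqref{e:chernoff}, this gives $\sigma_\eta(\nu)\ge x\nu_1+u\nu_2-O(\eta)$, as required.

Suppose $\nu_1>0$. Let $y$ and $y'=y+r(-\nu_2,\nu_1)$ be the ends of the base of $Q$. Every point with $|s|\le h$ and time in $[t(y)+h,\,t(y')-h]$ lies in $Q$. Choose lattice points $w,w'$ with times in this interval, within $O(h)$ of $y,y'$ respectively, such that $s(w)\le-h$ and $s(w')\ge h$. By (P2), an open path from the horizontal half-line left of $w$ to the horizontal half-line right of $w'$ contains a crossing of $Q$. So \eqref{e:compare} holds with $(j,T)=w'-w$.

Suppose $\nu=e_2$. Let $z_-<z_+$ be the leftmost and rightmost integer columns meeting $Q$. Let $t_0$ be the time of the bottom side of $Q$ rounded down, and $t_1-3$ the time of its top side rounded up. Seal the $O(h)$ cells of the two columns from time $t_0$ to time $t_1$.

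Consider an open path from time $t_0$ to time $t_1$ that starts at a site $z\le z_+$. By (P3), it touches neither column up to time $t_1-3$. If $Q$ is blocked, the path cannot run between the columns. It therefore starts to the left of $z_-$, and by (P3) it ends at a site no greater than $z_-+2$. Harris' inequality gives \eqref{e:compare} with $(j,T)=(z_--z_++2,\ t_1-t_0)$.
\end{proof}

Thus the two edges of a large finite epidemic on $\Z$ are described, in the sense of Theorem~\ref{t:main}(ii), by rescalings of $u\mapsto\pm\Lambda(u)$. Formula \eqref{e:K2} is the busy period exponent of \cite{DM}, with a factor $2$ for the two edges and a factor $1/\theta$ for the density of infection between them.

\subsection{Oriented percolation clusters of prescribed size}

\begin{theorem}\label{t:exact}
For oriented percolation with $d\ge2$ and $p_c<p<1$,
\[
\lim_{j\to\infty}j^{-(d-1)/d}\log P(B=j)=-K ,
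\]
and $\Delta_j\to0$ in probability, conditionally on $\{B=j\}$.
\end{theorem}

\begin{proof}
Put $\pi_j=P(B=j)$, $\alpha=(d-1)/d$ and $\omega=p/(1-p)$. Let $A$ and $A'$ be possible values of $\cC$, of sizes $i$ and $j$. Let $y$ be a point of $A$ with maximal time, chosen by a fixed rule.

The event $\{\cC=A\}$ depends only on edges leaving $A$, and it requires the edge from $y$ to $y+e_d$ to be closed. Open that edge, and attach a copy of $A'$ at $y+e_d$. This shows that
\[
P\bigl(\cC=A\cup(y+e_d+A')\bigr)\ge\omega\,P(\cC=A)\,P(\cC=A').
\]
The set $A$ consists of the $i$ earliest points of the union, so distinct pairs give distinct unions. Hence $\pi_{i+j}\ge\omega\pi_i\pi_j$, and in particular every $\pi_j$ is positive.

Fix $\eps\in(0,1/2)$. Since $K>0$, Theorem~\ref{t:main} gives
\[
P\bigl((1-\eps)j\le B\le j\bigr)=\exp\bigl(-(K(1-\eps)^\alpha+o(1))j^\alpha\bigr).
\]
So for all $j$ beyond some $j_0$, there is $i\in[(1-\eps)j,j]$ with $\min(\omega,1)\pi_i\ge e^{-Kj^\alpha}$. Split off this $i$, and repeat with the remainder $j-i\le\eps j$ until it is at most $j_0$. We obtain
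\[
\log\pi_j\ge-\frac{Kj^\alpha}{1-\eps^\alpha}-C_\eps .
\]
Letting $\eps\downarrow0$ gives the lower bound. The upper bound and the convergence of $\Delta_j$ follow from Theorem~\ref{t:main}.
\end{proof}

\section{Conclusions and discussion on computation}\label{s:conc}

Theorem~\ref{t:main} gives the approximation
\[
\log P(b\le B<\infty)\approx-Kb^{(d-1)/d}\quad\text{for large }b,
\]
throughout the supercritical phase, and identifies $K$ from the survival probability and the volume of the most likely shape.

In one space dimension, this volume can be approximated from the behavior of the edge over a fixed time. Put $\Lambda_T(u)=T^{-1}\log E\,e^{-uR_T}$, and define $K_T$ by \eqref{e:K2} with $\Lambda_T$ in place of $\Lambda$. By \eqref{e:Lambda}, $K\le K_T$ for every $T$. For $T\ge3$ the bound is finite: sealing a row of $j$ cells and a column at its left end forces $R_T\le-j+3$, so $\Lambda_T(u)=\infty$ for $u>c_0$. Along $T=2^k$ the functions $\Lambda_T$ increase to $\Lambda$, and so $K_T$ decreases to $K$.

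Some finer questions are not settled here. Our shape theorem concerns the bulk of the cluster, up to translation. It does not exclude thin filaments, and it does not show that the vertex of the limit shape lies at the initial infection. Nor do we obtain any correction to the leading exponential term.

\end{document}
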